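# Sharp anonymity bounds for unsynchronized senders: stop-and-go mix networks and the anonymity trilemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how well users who send packets at independent random times can be hidden from an adversary who watches every link. For a stop-and-go cascade of $k$ relays and Poisson senders of rate $\lambda$, the best advantage in identifying the sender of one message has exact order $(1+\lambda\sqrt k)^{-1/2}$. Our bounds extend to layered networks with corrupted relays. For a lasting conversation we find the time needed to link its two ends, and show that a covariance estimator is asymptotically minimax. Finally, we close the gap in the anonymity trilemma for unsynchronized users. If each user sends with probability $p$ per round and the latency is at most $\ell$, the least advantage over all protocols is $(1-p)/(1+2p(\ell-1))$ for two users, and is within a factor four of this for any number of users. The earlier lower bounds were exponentially small in $p\ell$.

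## 1 Introduction

Users of an anonymous communication network emit encrypted packets of equal size, some real and some dummy. In a stop-and-go mix network (Kesdogan, Egner and Büschkes 1998) every packet visits $k$ relays, each of which holds it for an independent exponential time. The relays are thus $M/M/\infty$ queues, and no common clock is needed. This design, with users who send at the points of Poisson processes, underlies Loopix (Piotrowska et al. 2017) and the deployed Nym network. An adversary who watches all links sees every arrival and departure, but not how they are paired.

Anonymity is measured by the adversary's *advantage*, the total variation distance between its views under two hypotheses. Anonymity is *strong* if the advantage is negligible in a security parameter, while rates and latencies are polynomial in it. Three questions have been studied:

- (i) How well does a stop-and-go network hide the sender of one message?
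- (ii) For how long does it hide a conversation?
- (iii) What is the least advantage that any protocol can achieve with given latency and sending rate?

The first formal end-to-end treatment of (i) is due to Das, Diaz, Kiayias and Zacharias (2024). They report that negligible advantage is attainable when the sending rate is proportional to the processing rate of a relay. For networks that work in rounds, Goodrich and Mitzenmacher (2012) and Ingo, Druschel and Garg (2026) show that the variance of the adversary's posterior decays exponentially in $k$. Their arguments follow a batch of packets that travel together.

Work on (ii) has concentrated on attacks. Danezis (2004) convolves a sender's traffic with the delay density and compares the result with the observed outputs. Pérez-González, Troncoso and Oya (2014) analyze a least squares attack on batching mixes. Meiser et al. (2025) and Mavroudis and Elahi (2025) evaluate the leakage by simulation.

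Question (iii) is the *anonymity trilemma* of Das, Meiser, Mohammadi and Kate (2018, 2020); see also Kuhn, Kitzing and Strufe (2020). In the unsynchronized setting each user sends with probability $p$ per round, and delivery takes at most $\ell$ rounds. The known lower bounds use the event that one suspect is silent for $\ell$ rounds, which has probability $(1-p)^\ell$. They leave open whether strong anonymity is attainable once $p\ell$ is superlogarithmic.

We know of no matching upper and lower bounds for any of these questions, and we provide them here for all three. In (i) the advantage decays only like $k^{-1/4}$. In (ii) the critical time does not grow with the number of users. In (iii) we obtain an exact formula, which shows that strong anonymity is impossible unless $1-p$ is negligible. Throughout, the adversary is passive and the message under attack is a typical packet of its sender.

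Our attacks in (i) and (ii) use the covariance between inputs and outputs. Using covariances to infer the hidden structure of an infinite-server queue, with errors controlled by Poisson moments, is a known technique; see Brillinger (1974) and Goldenshluger (2016). The main work is to show that no other attack does much better. We reduce this to the sum of squared posterior linking probabilities, and bound that sum by switching the tails of routes that meet.

Section 2 defines the network and two games, and Section 3 describes what the observed traffic reveals about routes. Sections 4, 5 and 6 answer the three questions in turn. All proofs are collected in Section 7.

## 2 Problem formulation

The network has $k$ layers of $K$ nodes each; the case $K=1$ is a *cascade*. A packet visits one uniformly chosen node in each layer and stays there for a standard exponential time, all choices being independent. Its *route* is $\omega=(t_0,v_1,t_1,\dots,v_k,t_k)$, where $(t_{i-1},t_i)$ is its stay at node $v_i$. Put
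$$\nu(d\omega)=K^{-k}e^{-(t_k-t_0)}\,dt_0\cdots dt_k,\qquad t_0<\dots<t_k,$$
with counting measure on the nodes. A *stream of rate* $\lambda$ is a Poisson process of routes with intensity $\lambda\nu$. Let $\nu_T$ be the restriction of $\nu$ to $0\le t_0\le T$, so that $\nu_1$ is a probability measure.

A fixed set of nodes, making up a fraction $c_i$ of layer $i$, is corrupted. The other nodes are honest. Let $H(\omega)$ be the number of honest nodes on $\omega$, and call $\omega$ *traced* if $H(\omega)=0$. Under $\nu_1$, the probability of being traced and the mean of $H$ are
$$c=\prod_{i=1}^k c_i,\qquad m=\sum_{i=1}^k(1-c_i).$$
We assume $m>0$. The *trace* $O$ consists of the time and link of every transmission, together with the pairing of arrivals and departures at corrupted nodes. The first and last transmissions of a packet are its *input* and *output*.

**The single-message game.** Two users $u_0,u_1$ send independent streams of rate $\lambda$. Other users may send independent streams of any rates. User $u_b$ also sends a challenge packet whose route has law $\nu_T/T$. The adversary sees the trace and the sender of every input, and is told which output is the challenge. Let $\delta_T$ be the total variation distance between its views for $b=0$ and $b=1$.

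Up to an error of at most $(\lambda T)^{-1/2}$ in $\delta_T$, this is the same as marking a uniformly chosen packet among those that $u_b$ sends during $[0,T]$.

**The conversation game.** There is cover traffic from each sender $i$ to each destination $j$, forming a stream of rate $\lambda_i\mu_j/\Lambda$, where $\sum_i\lambda_i=\sum_j\mu_j=\Lambda$. Assume $\lambda_1=\lambda_2=\lambda$ and $\mu_1=\mu_2=\mu$. Put $\varepsilon_1=1$, $\varepsilon_2=-1$, and $\varepsilon_i=0$ for other indices. During $[0,T]$, sender $i\in\{1,2\}$ also sends to destination $j\in\{1,2\}$ a payload stream of rate
$$\tfrac a2(1+\theta\varepsilon_i\varepsilon_j),\qquad\theta\in[-1,1].$$
All streams are independent. Thus $\theta=1$ describes the conversations $1\to1$ and $2\to2$, each of rate $a$, and $\theta=-1$ swaps the destinations.

The adversary sees the trace, the sender of every input and the destination of every output. Let $\Delta_T$ be the total variation distance between its views for $\theta=1$ and $\theta=-1$. We also consider the minimax risk
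$$\mathcal R_T^*=\inf_{\tilde\theta}\sup_{|\theta|\le1}E_\theta(\tilde\theta-\theta)^2,$$
where the infimum is over all functions of the view.

## 3 The trace of the network

Let $g_r(t)=t^{r-1}e^{-t}/(r-1)!$ for $t>0$, and $g_r(t)=0$ otherwise. The numbers $\gamma_r=\int g_r^2=2^{1-2r}\binom{2r-2}{r-1}$ decrease in $r$. The standard bounds $\binom{2n}{n}\ge4^n/(2\sqrt n)$ and $n!\ge\sqrt{2\pi n}\,(n/e)^n$ give
$$\gamma_r\ge\frac1{4\sqrt r},\qquad \|g_r\|_\infty\le2\gamma_r\le1.\tag{1}$$

For an untraced route, let $\alpha\le\beta$ be the first and last layers in which its node is honest, and put $R=\beta-\alpha+1$. The adversary can follow an input up to layer $\alpha$, and an output back to layer $\beta$. We therefore identify them with
$$x(\omega)=(t_0,v_1,\dots,t_{\alpha-1},v_\alpha),\qquad y(\omega)=(v_\beta,t_\beta,\dots,v_k,t_k).$$
Take an input $x$ that enters node $v$ of layer $\alpha$ at time $s$, and an output $y$ that leaves node $v'$ of layer $\beta$ at time $t$. They may belong to different packets. Define
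$$h(x,y)=\begin{cases}g_{\beta-\alpha+1}(t-s),&\alpha<\beta,\\ K\,\mathbf 1(v=v')\,g_1(t-s),&\alpha=\beta.\end{cases}$$
Put $h=0$ if $\alpha>\beta$ or if either packet is traced. Note that $0\le h\le K$.

**Proposition 1.** *For every $f\ge0$, with integration over untraced routes,*
$$\int f(x(\omega),y(\omega))\,\nu(d\omega)=\iint (fh)(x(\omega),y(\omega'))\,\nu(d\omega)\nu(d\omega').$$
*Moreover, the constant*
$$\kappa:=\frac K2\,\nu_1\{R=1\}+\sum_{r=2}^k\gamma_r\,\nu_1\{R=r\}$$
*satisfies*
$$\kappa=\int h(x(\omega),y(\omega))\,\nu_1(d\omega)=\iint h^2(x(\omega),y(\omega'))\,\nu_1(d\omega)\nu(d\omega').\tag{2}$$

Thus $h$ is the normalized covariance density of the input and output processes. Always $\kappa\ge(1-c)\gamma_k$, and $\kappa=\gamma_k$ if $k\ge2$ and no node is corrupted.

Now let the network carry one stream of rate $\Lambda$. Write $x\leftrightarrow y$ if $x$ and $y$ belong to the same packet, and put $q(x,y)=P(x\leftrightarrow y\mid O)$. Define
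$$J(\Lambda)=E\sum_{x:\,0\le t_0(x)\le1}\ \sum_y q(x,y)^2,$$
where the sums run over untraced inputs and outputs. This is the number of untraced packets per unit time that are linked correctly by an adversary who samples from the posterior.

**Proposition 2.** *For every $\Lambda>0$,*
$$J(\Lambda)\le\frac{2K}m+\frac3{\sqrt m}.$$
*For a fixed network, $J(\Lambda)\to\kappa$ as $\Lambda\to\infty$.*

**Remark 1.** The quantity $J$ is a continuous-time counterpart of the posterior variance studied by Goodrich and Mitzenmacher (2012) and Ingo et al. (2026). The switching of tails used to bound it is the device of Karlin and McGregor (1959) and Gessel and Viennot (1985).

## 4 Anonymity of a single message

**Theorem 1.** *For all $k,K,\lambda,T$ and every set of corrupted nodes with $m>0$,*
$$\max\Big\{c,\ \big(4+24\lambda\sqrt k\big)^{-1/2}\Big\}\le\delta_T\le c+\Big[\frac1\lambda\Big(\frac Km+\frac3{2\sqrt m}\Big)\Big]^{1/2}+\frac kT.$$
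*The upper bound remains true if all users other than $u_0,u_1$ reveal their routes.*

**Remark 2.**

(i) Suppose that $m\ge k/2$ and $K\le\sqrt k$, as in an honest cascade. Then for large $T$, up to absolute constants,
$$\delta_T\asymp c+(1+\lambda\sqrt k)^{-1/2}.$$
For any other fixed $K$ the same holds with constants depending on $K$.

(ii) The attack giving the second term in the lower bound uses only the sending times of $u_0,u_1$ and the delivery time of the challenge. Hence no polynomial choice of $k$ and $\lambda$ makes the advantage negligible, however many users there are and even if every node is honest.

(iii) The single-message game is our reading of the user unlinkability game of Das et al. (2024). Under this reading, Theorem 1 contradicts their conclusion that negligible advantage is attainable. We make no claim about other readings. A meeting of two packets in an honest node does make two explanations of the trace equally likely. It does not equalize the numbers of explanations that point to the two senders, and the attack measures this imbalance.

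## 5 Anonymity of a conversation

### 5.1 The estimator

Let $i(x)$ be the sender of input $x$, and $j(y)$ the destination of output $y$. Define
$$U=\sum_{x:\,0\le t_0(x)\le T}\ \sum_y\varepsilon_{i(x)}\varepsilon_{j(y)}h(x,y),\qquad\hat\theta=\frac U{2a\kappa T}.$$
This is a weighted empirical cross-covariance, in the spirit of Danezis (2004). It ignores all traffic between the first and last honest nodes of a route.

### 5.2 Bounds on the advantage and the minimax risk

Put
$$T_*=\frac{\lambda\mu}{a^2},\qquad\zeta=\frac K\Lambda+\frac a\lambda+\frac a\mu+\frac{2a^2+Ka/2}{\lambda\mu}.$$

**Theorem 2.**

*(i) The estimator $\hat\theta$ is unbiased, and*
$$\operatorname{Var}_\theta\hat\theta\le(1+\zeta)\frac{T_*}{\kappa T},\qquad\Delta_T\ge1-2(1+\zeta)\frac{T_*}{\kappa T}.$$

*(ii) Conversely, $\Delta_T\le2caT+\big(J(\Lambda)T/T_*\big)^{1/2}$.*

*(iii) If $c=0$, then $\mathcal R_T^*\ge\big(\pi^2+J(\Lambda)T/T_*\big)^{-1}$. For a fixed network with $c=0$,*
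$$\mathcal R_T^*=(1+o(1))\,\frac{\lambda\mu}{a^2\kappa T}\qquad\text{as }\zeta\to0\text{ and }T/T_*\to\infty,$$
*and $\hat\theta$ attains this risk.*

**Remark 3.**

(i) The condition $c=0$ says that some layer is entirely honest. The term $2caT$ is the expected number of traced payload packets.

(ii) Suppose that $c=0$, $m\ge k/2$, $K\le\sqrt k$, and $\zeta$ is bounded. Then $\kappa\asymp k^{-1/2}$ and $J(\Lambda)\le9k^{-1/2}$. The conversation is hidden for $T\ll\lambda\mu\sqrt k/a^2$ and exposed for $T\gg\lambda\mu\sqrt k/a^2$. This threshold does not involve the number of users.

(iii) Payload is assumed to be a Poisson stream independent of the cover traffic. This describes a sender whose payload buffer never empties. We do not treat a lightly loaded buffer that fills its idle slots with dummies.

## 6 Optimal protocols

### 6.1 Problem formulation

We formalize the unsynchronized setting of the trilemma as follows. In each of the rounds $1,\dots,n$, each of $N\ge2$ users sends a packet, real or dummy, independently with probability $p\in(0,1]$. The adversary names two users $u_0,u_1$. A round $\sigma$ is drawn independently of the sending pattern. User $u_b$ is made to send in round $\sigma$, and that packet is the challenge.

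A *protocol of latency $\ell$* is any randomized mechanism that delivers the challenge in one of the rounds $\sigma+1,\dots,\sigma+\ell$. It may use trusted parties, cryptography and coordination among users. The adversary sees the sending pattern, the delivery round of the challenge, and whatever else the protocol exposes. The advantage of the protocol is the largest, over pairs $u_0,u_1$, of the total variation distance between the views for $b=0$ and $b=1$.

### 6.2 The least advantage

**Theorem 3.** *Let*
$$\delta^*(p,\ell)=\frac{1-p}{1+2p(\ell-1)}.$$

*(i) For all $N$ and $n$ and every law of $\sigma$, every protocol of latency $\ell$ has advantage at least $\delta^*(p,\ell)$.*

*(ii) Let $\sigma$ be uniform and $n\to\infty$. For $N=2$ there is a protocol with advantage $\delta^*(p,\ell)+o(1)$. For every $N$ there is a protocol with advantage at most*
$$\frac{2(1-p)}{1+p(\ell-1)}+o(1)\le4\delta^*(p,\ell)+o(1).$$
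*Both protocols consist of one trusted mix, which works online and does not know which packet is the challenge.*

**Remark 4.**

(i) Since $\delta^*\ge(1-p)/(2\ell)$, strong anonymity at polynomial latency requires $1-p$ to be negligible. If the deadline may be missed with probability $\epsilon$, the same proof gives the lower bound $\delta^*-2\epsilon$.

(ii) Let $z\gg1$ be the number of packets that a user sends during one latency period, and let $p\le1/2$. The optimal advantage is of order $1/z$. By Theorem 1, a stop-and-go network with a fixed number of hops achieves no better than order $1/\sqrt z$.

(iii) It matters that the challenge is a typical packet. Suppose instead that it may wait for the sender's next independently scheduled packet, and that it carries its creation time. A trusted mix can then release it exactly $\ell$ rounds after creation unless the sender stays silent, and the advantage is exponentially small in $p\ell$. Theorems 1 and 3 do not cover that different game.

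(iv) The greedy matching in the proof is due to Blum, Song and Venkataraman (2004). He and Tong (2008) analyzed it for Poisson traffic in the problem of detecting relayed flows. The link between matchings and the choice of a typical point is familiar from extra head schemes (Holroyd and Peres 2005). Our contribution is to show that the unmatched fraction is the value of the anonymity game.

## 7 Proofs

We use the Mecke formula: for a Poisson process $\eta$ with intensity $Q$,
$$E\sum_{z\in\eta}f(z,\eta)=\int Ef(z,\eta\cup\{z\})\,Q(dz).$$
We also use its version for tuples of distinct points (Last and Penrose 2018, Chapter 4).

### 7.1 Proof of Proposition 1

Under $\nu$, the input $x(\omega)$ has density $K^{-\alpha}e^{-(t_{\alpha-1}-t_0)}$, and the output $y(\omega)$ has density $K^{-(k-\beta+1)}e^{-(t_k-t_\beta)}$.

If $\alpha<\beta$, sum over the nodes strictly between these layers and integrate out $t_\alpha,\dots,t_{\beta-1}$. The joint density of $(x(\omega),y(\omega))$ is then the product of the two marginal densities times $g_{\beta-\alpha+1}(t_\beta-t_{\alpha-1})$. If $\alpha=\beta$, the node is shared, which gives the extra factor $K\mathbf 1(v=v')$. This proves the first identity.

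Taking $f=h\,\mathbf 1(0\le t_0\le1)$ shows that the two integrals in (2) agree. Given the nodes, $t_\beta-t_{\alpha-1}$ has density $g_R$, so the first integral equals $\kappa$. ∎

### 7.2 Proof of Proposition 2

**1°. The posterior law.** By memorylessness, an honest node $v$ can be run as follows. Departures occur at rate $n_v(t)$, the number of packets present. At each departure a uniformly chosen packet among those present leaves, and its next node is chosen independently.

The trace does not depend on which packets are chosen. It determines each $n_v$, because each node empties at arbitrarily remote times. Hence, given $O$, the choices remain independent and uniform.

The whole network is an $M/G/\infty$ queue with finite mean service time, so its busy periods are finite. Within a busy period, all configurations of routes compatible with $O$ have the same posterior probability. This probability is the product of $1/n_v(t-)$ over the departures from honest nodes.

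**2°. Switching.** Say that two routes *meet* if they are in the same honest node at the same time. Let $Z_x$ be the number of other routes that meet the route of input $x$.

Fix inputs $x\ne x'$. If their routes meet, exchange their continuations at the first node where they do. This preserves the trace and the first meeting node, so it is an involution on the compatible configurations in which the two routes meet. It turns $x\leftrightarrow y$ into $x'\leftrightarrow y$. Therefore
$$q(x',y)\ge P(x\leftrightarrow y,\ \text{the routes of $x$ and $x'$ meet}\mid O).$$
Summing over $x'\ne x$, and using $\sum_{x'}q(x',y)=1$, gives
$$E\big[(1+Z_x)\mathbf 1(x\leftrightarrow y)\mid O\big]\le1.$$
By Hölder's inequality, for $j=1,2$,
$$q(x,y)^{j+1}\le E\big[(1+Z_x)^{-j}\mathbf 1(x\leftrightarrow y)\mid O\big].\tag{3}$$

For an untraced route $\omega$, let $q_\omega$ be the value of $q(x(\omega),y(\omega))$ when $\omega$ is added to the stream. Let $C(\omega)=\nu\{\omega':\omega'\text{ meets }\omega\}$. The number of routes that meet $\omega$ is Poisson with mean $\Lambda C(\omega)$. A Poisson variable $Z$ satisfies $E(1+Z)^{-j}\le j!/(EZ)^j$ for $j=1,2$. Sum (3) over untraced pairs with $0\le t_0(x)\le1$, and apply the Mecke formula. With integration over untraced routes, we get
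$$J(\Lambda)=\int E[\Lambda q_\omega]\,\nu_1(d\omega),\qquad\int E(\Lambda q_\omega)^j\,\nu_1(d\omega)\le j!\int C(\omega)^{-j}\,\nu_1(d\omega).\tag{4}$$

**3°. A lower bound on $C(\omega)$.** For each layer $i$ in which $v_i$ is honest, let $A_i$ be the set of routes that are in $v_i$ at time $t_i$. All these routes meet $\omega$, and $\nu(A_i)=1/K$. For two such layers $i<i'$, put $d=i'-i$ and $u=t_{i'}-t_i$. By memorylessness,
$$\nu(A_i\cap A_{i'})=K^{-2}e^{-u}\frac{u^d}{d!}\le K^{-2}(2\pi d)^{-1/2}.$$
Thus $M=\sum_i\mathbf 1_{A_i}$ satisfies
$$\int M\,d\nu=\frac HK,\qquad\int M^2d\nu\le\frac HK+\frac{2H}{K^2}\sum_{d=1}^H(2\pi d)^{-1/2}\le\frac HK+\frac{1.6\,H^{3/2}}{K^2}.$$
The Cauchy–Schwarz inequality gives $C(\omega)\ge(\int M\,d\nu)^2/\int M^2d\nu$, so
$$C(\omega)^{-1}\le K/H+1.6/\sqrt H.\tag{5}$$
Under $\nu_1$,
$$E[H^{-1};H\ge1]\le2E\frac1{1+H}=2\int_0^1\prod_i\big(1-(1-c_i)u\big)\,du\le\frac2m.$$
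Hence also $E[H^{-1/2};H\ge1]\le\sqrt{2/m}$. Now (4) and (5) give the bound on $J(\Lambda)$.

**4°. The limit.** By (4) with $j=2$ and by (5), the variables $\Lambda q_\omega$ are bounded in $L^2(\nu_1\otimes P)$. In view of (2), it suffices to show for each fixed untraced $\omega$ that $\Lambda q_\omega\to h(x(\omega),y(\omega))$ in probability. Put $s=t_{\alpha-1}$ and $t=t_\beta$.

By 1°, an arrival at time $u$ to an honest node $v$ is paired with a departure at time $u'>u$ with posterior probability
$$P_v(u,u')=\frac1{n_v(u'-)}\prod_{\text{departures }z\in(u,u')}\Big(1-\frac1{n_v(z-)}\Big).$$
Let $d_v(u)$ count the departures from $v$ in $(s,u]$. Both $d_v(u)$ and $n_v(u)+d_v(u)$ are nondecreasing in $u$. Apart from the added route, they are Poisson with means $\Lambda(u-s)/K$ and $\Lambda(1+u-s)/K$. The law of large numbers therefore holds uniformly on $[s,t]$, and
$$(\Lambda/K)P_v(u,u')\to e^{-(u'-u)}\tag{6}$$
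in probability, uniformly in $s\le u<u'\le t$. This settles the case $\alpha=\beta$.

Let $\alpha<\beta$. A *passage* is the part of a route from a departure at an honest node to the next arrival at an honest node. Passages are visible in the trace. Those from a given honest node of layer $i$ to a given honest node of layer $i'$ form a Poisson process. Their starting times have rate $\Lambda K^{-2}\prod_{i<l<i'}c_l$, and their durations are sums of $i'-i-1$ standard exponentials. After division by $\Lambda$, the empirical measure of their endpoints converges weakly in probability on $[s,t]^2$ to its mean.

By 1°, $q_\omega$ is a sum over chains of passages leading from $x(\omega)$ to $y(\omega)$, and each chain contributes a product of factors $P_v$. Consider the chains whose honest layers are $\alpha=i_0<\dots<i_r=\beta$. By (6), their contribution to $\Lambda q_\omega$ is $(1+o_P(1))K^{r+1}$ times an integral against the product of $r$ normalized empirical measures. The integrand is the product of the $r+1$ factors $e^{-(u'-u)}\mathbf 1(u<u')$. It is bounded, and continuous almost everywhere for the limiting measure.

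Summing over the intermediate honest nodes, we find that this contribution tends to
$$K^{r+1}K^{-2r}\prod_{l\in B}K(1-c_l)\prod_{\alpha<l<\beta,\ l\notin B}c_l\ \cdot g_R(t-s),\qquad B=\{i_1,\dots,i_{r-1}\}.$$
The powers of $K$ cancel, and the sum over all sets $B$ is $g_R(t-s)$, as required. ∎

### 7.3 Proof of Theorem 1

Give the inputs of $u_0$ and $u_1$ the signs $\varepsilon_x=1$ and $\varepsilon_x=-1$ respectively.

**1°. Lower bound.** The bound $\delta_T\ge c$ follows by naming the sender when the challenge is traced, and guessing otherwise.

For the other bound, write $g=g_k$ and $\gamma=\gamma_k$, and let $t$ be the delivery time of the challenge. The adversary answers according to the sign of $\sum_x\varepsilon_xg(t-t_0(x))$, where the sum is over the inputs of $u_0$ and $u_1$. It tosses a coin if the sum is zero.

This sum equals $W+(-1)^bg(\tau)$, where $\tau$ is the delay of the challenge and has density $g$. The variable $W$ is the contribution of the other packets, and by stationarity it is independent of $\tau$. The advantage of the test is
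$$\frac12\int g(u)\,E\big[\operatorname{sgn}(W+g(u))-\operatorname{sgn}(W-g(u))\big]du=\frac{E|W|}{2\lambda}.$$
The equality is the Mecke formula applied to $E[W\operatorname{sgn}W]$.

The odd cumulants of $W$ vanish, and its cumulant of even order $r$ is $2\lambda\int g^r$. By (1),
$$EW^2=2\lambda\gamma,\qquad EW^4\le2\lambda\gamma\,(6\lambda\gamma+4\gamma^2).$$
Hölder's inequality gives $E|W|\ge(EW^2)^{3/2}(EW^4)^{-1/2}$. Hence $\delta_T\ge(4+6\lambda/\gamma)^{-1/2}$, and (1) completes the bound.

**2°. Upper bound.** Reveal the routes of all other users and delete them from the trace. Without the challenge, what remains is a stream of rate $2\lambda$ whose inputs carry independent uniform signs. Put
$$W_y=\sum_{x:\,0\le t_0(x)\le T}\varepsilon_xq(x,y).$$
Let $F(O,\varepsilon,y)\in[0,1]$ be a test. Apply the Mecke formula, and then condition on $O$ and the signs. This gives
$$E_0F-E_1F=\frac1{\lambda T}E\sum_y\big(F(O,\varepsilon,y)-\tfrac12\big)W_y\le\frac1{2\lambda T}E\sum_y|W_y|.$$

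We split the last sum into three parts. Traced outputs contribute $2\lambda Tc$ in expectation. Untraced outputs after time $T$ contribute at most the mean number of packets in the network at time $T$, which is $2\lambda k$. The remaining outputs with $W_y\ne0$ lie in $[0,T]$, so their mean number is at most $2\lambda T$.

Since the signs are independent, $E\sum_yW_y^2=TJ(2\lambda)$, where the sum is over untraced outputs. By the Cauchy–Schwarz inequality, the third part is at most $(2\lambda T)^{1/2}(TJ(2\lambda))^{1/2}$. Therefore
$$\delta_T\le c+\frac kT+\Big(\frac{J(2\lambda)}{2\lambda}\Big)^{1/2},$$
and Proposition 2 applies. ∎

### 7.4 Proof of Theorem 2

We begin with an information inequality that holds for any pattern of payload traffic.

**Lemma 1.** *Let the payload rates during $[0,T]$ be $B_{ij}+\theta D_{ij}\ge0$, where all row and column sums of $D$ vanish. Put $\chi^2=\sum_{i,j}D_{ij}^2/(\lambda_i\mu_j)$. There is a function $S$ of the cover traffic with*
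$$ES=0,\qquad ES^2=\chi^2\,TJ(\Lambda),$$
*such that $\frac d{d\theta}E_\theta F=E_\theta[FS]$ for every bounded function $F$ of the view of the untraced packets.*

**Proof.** Discard the traced packets, and write $\eta$ for the process of the remaining marked packets $z=(\omega,i,j)$. For a Poisson process with finite intensity $Q_0+\theta Q_1$ and bounded $f$, the derivative of $Ef(\eta)$ in $\theta$ is $\int E[f(\eta\cup\{z\})-f(\eta)]\,Q_1(dz)$ (Last and Penrose 2018, Chapter 19). Apply this to the payload, conditionally on the cover traffic. Since $\sum_{i,j}D_{ij}=0$,
$$\frac d{d\theta}E_\theta F=\sum_{i,j}D_{ij}\int E_\theta F(\eta\cup\{(\omega,i,j)\})\,\nu_T(d\omega).$$

The view does not distinguish an added payload packet from an added cover packet. By the Mecke formula for the cover traffic, the right side therefore equals $E_\theta[FS_0]$, where
$$S_0=\sum_{\text{cover packets},\ 0\le t_0\le T}d(i,j),\qquad d(i,j)=\frac{\Lambda D_{ij}}{\lambda_i\mu_j}.$$

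Let $\mathcal G$ be generated by all payload packets, the trace $O$ of the cover traffic alone, and the labels $i(x),j(y)$ of the cover inputs and outputs. Then $F$ is $\mathcal G$-measurable. Because the cover rates have product form, these labels are independent of one another and of the routes, with laws $\lambda_i/\Lambda$ and $\mu_j/\Lambda$. Consequently
$$S:=E[S_0\mid\mathcal G]=\sum_{x:\,0\le t_0(x)\le T}\ \sum_yq(x,y)\,d(i(x),j(y)).$$

The function $d$ has mean zero in either argument, and its mean square is $\chi^2$. Given $O$, the terms of this sum are therefore centered and orthogonal. This gives the two moments of $S$. ∎

**1°. Proof of (i).** Let $Q$ be the intensity of the marked packets. For $z=(\omega,i,j)$ and $z'=(\omega',i',j')$ put
$$f(z,z')=\mathbf 1(0\le t_0(\omega)\le T)\,\varepsilon_i\varepsilon_{j'}\,h(x(\omega),y(\omega')).$$
Then $U=\sum_zf(z,z)+\sum_{z\ne z'}f(z,z')$, and $f$ is integrable by Proposition 1.

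Summed over $i$ and $j$, the measures $\varepsilon_iQ$ and $\varepsilon_jQ$ vanish, and $\varepsilon_i\varepsilon_jQ$ equals $2a\theta\nu_T$. Thus $f$ integrates to zero in each argument, and (2) gives $E_\theta U=2a\theta\kappa T$. The Mecke formula for tuples then yields
$$\operatorname{Var}_\theta U=\int f(z,z)^2\,dQ+\iint f(z,z')^2\,dQ\,dQ+\iint f(z,z')f(z',z)\,dQ\,dQ.$$

By (2) and $h\le K$, the first term is at most $(4\lambda\mu/\Lambda+2a)K\kappa T$. By (2), the second is at most $4(\lambda+a)(\mu+a)\kappa T$. The third equals
$$(2a\theta)^2\iint h(x(\omega),y(\omega'))\,h(x(\omega'),y(\omega))\,\nu_T(d\omega)\nu_T(d\omega'),$$
which is at most $4a^2\kappa T$ by the Cauchy–Schwarz inequality.

Dividing by $(2a\kappa T)^2$ gives the variance bound. The bound on $\Delta_T$ follows from Chebyshev's inequality for the test $\operatorname{sgn}\hat\theta$.

**2°. Proof of (ii).** Traced and untraced packets are independent and never share an honest node, so the two total variation distances can be bounded separately and added. The traced parts can be coupled to agree unless there is a traced payload packet. This has probability at most $2caT$.

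For the untraced part, apply Lemma 1 with $D_{ij}=a\varepsilon_i\varepsilon_j/2$, so that $\chi^2=1/T_*$. Put $I=J(\Lambda)T/T_*$. For $F\in[0,1]$,
$$\Big|\frac d{d\theta}E_\theta F\Big|=\big|E_\theta[(F-\tfrac12)S]\big|\le\tfrac12\sqrt I.$$
Integration over $[-1,1]$ proves (ii).

**3°. Proof of (iii).** We use the van Trees argument (Gill and Levit 1995). We may assume $|\tilde\theta|\le1$. Let $w(\theta)=\cos^2(\pi\theta/2)$, a probability density on $[-1,1]$ with $\int w'^2/w=\pi^2$. Lemma 1 and integration by parts give
$$\int_{-1}^1E_\theta\Big[(\tilde\theta-\theta)\Big(S+\frac{w'(\theta)}{w(\theta)}\Big)\Big]w(\theta)\,d\theta=1.$$
By the Cauchy–Schwarz inequality, the Bayes risk is at least $(I+\pi^2)^{-1}$. Finally, $\zeta\to0$ forces $\Lambda\to\infty$, so $J(\Lambda)\to\kappa$ by Proposition 2. Comparison with (i) completes the proof. ∎

### 7.5 Proof of Theorem 3

Let $A,B\subset\{1,\dots,n\}$ be independent random sets, each containing every round independently with probability $p$. Let $\mathcal I$ be a set of $L$ consecutive integers, and call $s\in A$ and $s'\in B$ *adjacent* if $s'-s\in\mathcal I$.

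The *greedy rule* compares the least remaining elements $s\in A$ and $s'\in B$. It matches them if they are adjacent. It discards $s'$ if $s'-s<\min\mathcal I$, and discards $s$ if $s'-s>\max\mathcal I$.

**Lemma 2.** *The greedy rule produces a maximum matching. Its size $M_n$ satisfies*
$$\lim_{n\to\infty}\Big(1-\frac{EM_n}{pn}\Big)=\frac{1-p}{1+p(L-1)}.$$

**Proof.** A discarded element has no neighbor among the remaining elements. Suppose that the least elements $s,s'$ are adjacent, and that a maximum matching pairs them with $u'$ and $u$ respectively. Then $u'-u$ lies between $s'-u$ and $u'-s$, so we may use the pairs $(s,s')$ and $(u,u')$ instead. If only one of $s,s'$ is matched, replace its partner by the other. Induction proves maximality.

The limit is clear for $p=1$, so let $r=1-p>0$. Run the rule on infinite random sets. This changes the number of matched elements of $A\cap[1,n]$ by a bounded amount.

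The variable $Y=s'-s-\min\mathcal I$ is an irreducible Markov chain on $\mathbb Z$. Let $G,G'$ be independent, with $P(G=d)=P(G'=d)=pr^{d-1}$ for $d\ge1$. The increment of $Y$ is $G$ if $Y<0$, and $-G$ if $Y\ge L$. Otherwise it is $G-G'$, where $P(G-G'=d)=pr^{|d|}/(1+r)$.

We claim that $\rho(z)=r^{\operatorname{dist}(z,\{0,\dots,L-1\})}$ is an invariant measure. For $0\le z<L$, the flows into $z$ from the middle, right and left regions are
$$1-\frac{r^{L-z}+r^{z+1}}{1+r},\qquad\frac{r^{L-z}}{1+r},\qquad\frac{r^{z+1}}{1+r},$$
and their sum is $1$. For $z=L-1+j$ with $j\ge1$, they are
$$\frac{r^j(1-r^L)}{1+r},\qquad\frac{r^{j+1}}{1+r},\qquad\frac{r^{L+j}}{1+r},$$
and their sum is $r^j$. The case $z<0$ is symmetric, so the claim holds.

The middle region has mass $L$, and each tail has mass $r/p$. By the ergodic theorem, the fraction of $A$ that is discarded tends almost surely to $(r/p)/(L+r/p)$. Bounded convergence finishes the proof. ∎

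Let $A_b$ be the set of rounds in which $u_b$ sends. If $\sigma$ is uniform on $\{1,\dots,n\}$, then for every bounded $F$,
$$E_bF(A_0,A_1,\sigma)=\frac1{pn}\,E\sum_{s\in A_b}F(A_0,A_1,s),\tag{7}$$
where the expectation on the right has no forced packet.

**1°. Lower bound for uniform $\sigma$.** Take $\mathcal I=\{1-\ell,\dots,\ell-1\}$. Two packets are then adjacent exactly when their delivery windows intersect.

By the deficiency form of Hall's theorem, there is a set $V\subset A_0$ whose neighborhood $\Gamma(V)\subset A_1$ satisfies
$$|V|-|\Gamma(V)|=|A_0|-M_n.$$
The adversary computes such a set from the sending pattern. It answers $0$ exactly when the challenge is delivered in $\bigcup_{s\in V}\{s+1,\dots,s+\ell\}$.

If $b=0$ and $\sigma\in V$, the answer is $0$. If $b=1$ and the answer is $0$, then $\sigma\in\Gamma(V)$. Both implications hold whatever the protocol does. By (7), the advantage is at least
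$$\frac{E|V|-E|\Gamma(V)|}{pn}=1-\frac{EM_n}{pn}.$$

**2°. Arbitrary $\sigma$ and $n$.** The adversary extends the sending pattern to $\mathbb Z$ with its own coins. It cuts $\mathbb Z$ into blocks of length $n'$, with a private uniform offset, and applies the test of 1° to the block containing the delivery round.

The position of $\sigma$ in its block is uniform and independent of the unforced pattern in that block. The delivery falls in the same block except with probability at most $\ell/n'$. Hence the advantage is at least
$$1-\frac{EM_{n'}}{pn'}-\frac{2\ell}{n'}.$$
Letting $n'\to\infty$ and using Lemma 2 with $L=2\ell-1$ proves (i).

**3°. Two users.** The mix pairs each arriving packet with the oldest waiting packet of the other user, if there is one. It releases the pair in the next round, in random order. A packet that is still unpaired after $\ell-1$ rounds is released unpaired at its deadline. This is the greedy rule for $\mathcal I=\{1-\ell,\dots,\ell-1\}$, and the latency is at most $\ell$.

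Given the sending pattern, the view has the same law whichever member of a pair is the challenge. For a test $F\in[0,1]$, paired packets therefore cancel when (7) is used to compute $E_0F-E_1F$. The advantage is at most $E(|A_0|-M_n)/(pn)$, which tends to $\delta^*(p,\ell)$.

**4°. Any number of users.** The mix draws an auxiliary set $B$ of rounds, with the same law as a user's sending set. In each round of $B$ it releases the oldest waiting packet of every user who has one from an earlier round. Packets that reach their deadline are also released, and each round's output is shuffled. For every user this is the greedy matching with $B$ for $\mathcal I=\{1,\dots,\ell\}$. Let $M^{(b)}$ be its size for user $u_b$.

Packets of $u_0$ and $u_1$ that are matched with the same round of $B$ cancel as in 3°. A packet of $u_0$ fails to cancel only if it is unmatched, or if its round in $B$ is not matched for $u_1$. The number of such packets is at most $(|A_0|-M^{(0)})+(|B|-M^{(1)})$. By (7) and Lemma 2 with $L=\ell$, the advantage is at most $2(1-p)/(1+p(\ell-1))+o(1)$. ∎
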